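\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\T{{\bf T}}
\def\A{\mathcal A}
\def\s{\mathcal S}
\def\a{\alpha}
\def\w{\omega}
\def\eps{\varepsilon}
\def\carre{\hfill $\Box$}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newenvironment{enonce}[1]{\par\medskip\noindent{\sc #1.}\ \slshape}{\par\medskip}

\begin{document}
\title{Mixing on laminations over products of Aubry-Mather sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With two degrees of freedom, no smooth time change makes the lamination over an Aubry-Mather set mixing, and if the set is hyperbolic with one orbit of gaps then every such time change is trivial. We prove that from three degrees of freedom on, the situation is reversed. Over a product of $d\geq2$ such sets, for almost every frequency vector, the general smooth time change is mixing of all orders. One of the frequencies may be prescribed, for instance as the golden mean.

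In fact we treat all time changes. To each one we attach a closed subgroup of $\R$, computed from the gaps. If it is trivial, the flow is conjugate to a constant suspension. If it is $\R$, the flow is mixing of all orders. In the remaining case the flow is mixing away from at most one circle factor. Mixing persists under generic perturbations that couple the degrees of freedom.
\end{abstract}

\maketitle

\section{Introduction.}

Which statistical properties occur on the invariant sets that continue the tori of an integrable Hamiltonian system? Kolmogorov approached this question by changing the speed along the orbits. On a torus with Diophantine frequency nothing happens: every smooth time change is conjugate to a linear flow \cite{Kol}, \cite{He}. Continuous spectrum can thus be produced on tori only for Liouville frequencies, which form a set of measure zero. For these weak mixing is generic \cite{F1}, and for suitable Liouville vectors Fayad obtained mixing on $\T^3$ \cite{F2}.

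With two degrees of freedom, a torus that breaks up leaves a lamination over an Aubry-Mather Cantor set. Fayad studied the time changes of these laminations in \cite{F3}. They are special flows over a circle rotation with a ceiling of bounded variation, so a theorem of Kochergin \cite{Koc} forbids mixing. Weak mixing may occur when there are two orbits of gaps, or {\sl holes}. But if the set is hyperbolic and has one hole, Kolmogorov's rigidity outlives the torus: every $C^1$ time change is conjugate to a constant suspension \cite[Theorem 3.2]{F3}.

\vspace{0.15cm}

What remains of these two restrictions with more degrees of freedom? We consider the simplest sets that replace a torus in a system with $d+1\geq3$ degrees of freedom, the laminations over a product of $d$ hyperbolic Aubry-Mather sets with one hole. Each factor is rigid, and the product is measurably a translation of $\T^d$. We show that nevertheless, {\sl for almost every frequency vector, the general smooth time change is mixing of all orders} (Corollary \ref{generic}). Mixing is therefore the rule at frequencies for which, before the torus breaks up, not even weak mixing is possible.

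More precisely, we attach to a time change a family of real numbers, its {\sl corner sums} (\S\ref{corner}). They all vanish exactly when the time change is trivial (Theorem \ref{rigid}). As soon as one of them is not zero, the only possible obstacle to mixing is a single circle factor, and it disappears when two corner sums are incommensurable (Theorem \ref{mixing}). Since the sets are hyperbolic, the product form of the Hamiltonian is not essential: in a whole open set of Hamiltonians, the generic one is mixing on the continuation of the lamination (Corollary \ref{open}).

The closest earlier results we know are \cite{F2} and the work of Fr\c aczek and Lema\'nczyk \cite{FL}. The latter gives mixing special flows over translations of $\T^2$ under piecewise smooth ceilings with nonzero mean slopes. Both rely on specially constructed frequencies, whose denominators alternate so that the Birkhoff sums are always stretched in one of the two directions. Here the frequencies are typical and the ceiling has no slope, since all its variation sits in the gaps. We use instead the points where two gaps cross. An orbit of length $n$ produces about one such corner in a rectangle of area $1/n$, and there are about $\log n$ essentially different shapes of rectangles. Each good shape lowers the characteristic function of the Birkhoff sum by a small factor, and these factors multiply (\S\ref{key}). The idea of combining rectangles of one area and many shapes comes from the lower bounds for discrepancy of Roth \cite{Ro} and Hal\'asz \cite{Ha}. For the size and the limit laws of such Birkhoff sums, see \cite{DF}.

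\vspace{0.2cm}

\noindent{\sc Remark 1.} The assumption on the factors is that of \cite[Theorem 3.2]{F3}. See \cite{LC} and \cite[Remark 2]{F3} for the sense in which it is typical near integrable systems, and \cite{Go}, \cite{MM} for the standard map with large parameter. When the Hamiltonian is convex, the products carry action minimizing measures. We do not claim this for the continuations of Corollary \ref{open}, which are cantori in the sense of \cite{MM}.

\vspace{0.2cm}

\noindent{\sc Remark 2.} Some condition on the frequency vector is necessary: for a dense $G_\delta$ set of vectors no time change is mixing (\S\ref{liouville}). Our condition is explicit (\S\ref{freq}), and one frequency can be any number of bounded type. We are not able to check the condition for a given vector such as $(\sqrt2,\sqrt3)$.

\section{The setting.}

\subsection{}\label{set}
Let $d\geq2$. On $(\T\times\R)^{d+1}$, with conjugate coordinates $(\theta_i,r_i)$ and $(s,u)$, consider a smooth Hamiltonian
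$$\hat H=u+\sum_{i=1}^dH_i(\theta_i,r_i,s),$$
and denote its flow by $X^t$. On an energy level $\{\hat H=\hat H_0\}$, the return map to the section $s=0$ is the product of the time one maps of the $H_i$. We assume that each of these is a twist map, and that it has a hyperbolic Aubry-Mather Cantor set $\A_i$ with one hole and rotation number $\w_i$. We always assume that $1,\w_1,\dots,\w_d$ are rationally independent. Let $\A_\w=\A_1\times\dots\times\A_d$, and let $\s_\w$ be the union of the orbits of $X^t$ through $\A_\w$.

\subsection{}\label{model}
Let $\Sigma_i$ be the Cantor set obtained from the circle by replacing each point $k\w_i$, $k\in\Z$, with a left copy $k\w_i^-$ and a right copy $k\w_i^+$. We call $k\w_i$ the {\sl cut} of index $k$. That $\A_i$ has one hole means that it can be identified with $\Sigma_i$, the dynamics being the rotation by $\w_i$ and the gaps being the cuts. So $\A_\w$ is identified with $\Sigma=\Sigma_1\times\dots\times\Sigma_d$, on which the translation $T$ by $\w$ acts. This action is minimal and uniquely ergodic. Up to a null set, $\Sigma$ is $\T^d$ with Lebesgue measure. We also write $T$ for the translation on a product of some of the $\Sigma_i$, and $S_nf$ for Birkhoff sums.

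The cuts of index $|k|\leq M$ divide $\Sigma$ into $(2M+1)^d$ open and closed {\sl boxes of depth $M$}. A function has depth $M$ if it is constant on each of them.

We use three classical facts, recalled in \cite[\S2.2 and \S2.7]{F3}. The set $\A_i$ lies on a Lipschitz graph. Being hyperbolic, it projects to a null subset of the circle \cite{Fa}, and the length of its $k$-th gap decreases exponentially in $|k|$. It follows that the diameter in $\A_\w$ of a box of depth $M$ is exponentially small in $M$.

\subsection{\sl Reparametrizations.}\label{rep}
Let $\phi>0$ be a $C^1$ function defined near $\s_\w$. On the level $\{\hat H=\hat H_0\}$, the vector field of $\hat H_\phi=\phi\cdot(\hat H-\hat H_0)$ is $\phi$ times that of $\hat H$. Its flow on $\s_\w$ is the special flow over $(\Sigma,T)$ with ceiling
\begin{equation}\label{ceiling}
f(w)=\int_0^1\frac{ds}{\phi(X^sw)}.
\end{equation}

\begin{enonce}{Definition 1}
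A function $f:\Sigma\to\R$ is {\em regular} if there are $C,\kappa>0$ and functions $f_M$ of depth $M$ such that $\|f-f_M\|_\infty\leq Ce^{-\kappa M}$ for all $M$.
\end{enonce}

By \S\ref{model}, H\"older functions on $\A_\w$ are regular, and in particular so is (\ref{ceiling}). For a regular $f>0$ we denote by $\Phi^t$ the special flow on $\{(w,s):0\leq s<f(w)\}$, and by $\mu$ its unique invariant probability measure. The flow is {\sl mixing of all orders} if, for every $k$ and all bounded measurable $B_0,\dots,B_k$,
\begin{equation}\label{allorders}
\int\prod_{l=0}^kB_l\circ\Phi^{t_l}\,d\mu\longrightarrow\prod_{l=0}^k\int B_l\,d\mu\qquad\text{as }\min_l(t_{l+1}-t_l)\to\infty.
\end{equation}
Mixing is the case $k=1$.

\subsection{\sl Corner sums.}\label{corner}
If the $i$-th coordinate of $w$ is a cut $k\w_i$, let $\nabla_if(w)$ be the value of $f$ with this coordinate equal to $k\w_i^+$ minus its value with $k\w_i^-$. For regular $f$ we have $|\nabla_if(w)|\leq Ce^{-\kappa|k|}$.

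\begin{enonce}{Definition 2}
Let $i\neq j$, and let $w$ be a point whose $i$-th and $j$-th coordinates are cuts. The {\em corner sum} of $f$ at $w$ is
$$D(w)=\sum_{p\in\Z}\nabla_i\nabla_jf(T^pw).$$
We denote by $G(f)$ the closed subgroup of $\R$ generated by all the corner sums.
\end{enonce}

Thus $D(w)$ is the alternating sum of the times spent along four mutually asymptotic orbits. The series converges uniformly in the other $d-2$ coordinates, so $D$ is continuous in them. Also $D(Tw)=D(w)$.

\subsection{\sl Admissible frequencies.}\label{freq}
Let $\|\cdot\|$ be the distance to $\Z$. To a large integer $N$ we associate
\begin{equation}\label{param}
M=\lceil(\log N)^2\rceil,\quad K=\lfloor N^{9/10}\rfloor,\quad b=\lceil N^{1/20}\rceil,\quad\gamma=N^{-3/5},
\end{equation}
and, for $0\leq j\leq K$, the lengths
$$\eta_j=2^{2bj-\lfloor N/2\rfloor},\qquad\delta_j=\gamma\,2^{-N}/\eta_j.$$
Since $bK=o(N)$, all these lengths are $2^{-N/2+o(N)}$. An index $1\leq j\leq K$ is {\sl good} for a pair $(\a,\beta)$ if there are no integers $(p,m)\neq(0,0)$ with
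\begin{equation}\label{bad}
|p|\leq2^{N+2},\quad|m|\leq4M,\quad\|(p+m)\a\|\leq2\delta_j,\quad\|p\beta\|\leq\eta_j.
\end{equation}

\begin{enonce}{Definition 3}
The vector $\w$ is {\em admissible} if there is $A\geq1$ such that the following holds for all large $N$, with $E=N^A$.

\noindent{\rm(A1)} For every product of arcs $R\subset\T^d$ and every set $P$ of at most $2^{N+2}$ consecutive integers, the number of $p\in P$ with $p\w\in R$ differs from $|P|\,|R|$ by at most $E$.

\noindent{\rm(A2)} For every $i<i'$, at least $K/2$ indices are good for $(\w_i,\w_{i'})$.
\end{enonce}

We say that $\a$ is of {\sl logarithmic type} if $\|q\a\|\geq c\,q^{-1}(\log q)^{-a}$ for some $a,c>0$ and all $q\geq2$. Almost every number has this property, and so does every number of bounded type.

\section{The results.}

\subsection{}\label{full}
We keep the assumptions of \S\ref{set}. Admissibility depends neither on the Hamiltonian nor on the time change, and it is typical.

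\begin{enonce}{Proposition}
If $\w_1$ is of logarithmic type, then $\w$ is admissible for almost every $(\w_2,\dots,\w_d)$. In particular almost every $\w\in\T^d$ is admissible.
\end{enonce}

\subsection{}\label{rigid}
The two theorems below concern any regular ceiling $f>0$, hence any $C^1$ time change on $\s_\w$. The first needs no arithmetic condition. For $d=1$ there would be no corner sums, and it would reduce to \cite[Theorem 3.2]{F3}.

\begin{enonce}{Theorem}
We have $G(f)=\{0\}$ if and only if $f-\int f=\xi\circ T-\xi$ for a continuous function $\xi$. The flow is then $C^0$ conjugate to a constant suspension, and has pure point spectrum.
\end{enonce}

\subsection{}\label{mixing}
Our main result covers all the other time changes.

\begin{enonce}{Theorem}
Let $\w$ be admissible.

\noindent$(i)$ If $G(f)=\R$, the flow is mixing of all orders.

\noindent$(ii)$ If $G(f)=c\Z$ with $c\neq0$, the eigenvalues of the flow form a subgroup of $\frac{2\pi}c\Z$, and $B\circ\Phi^t$ tends weakly to $0$ for every $B\in L^2(\mu)$ orthogonal to the eigenfunctions. If there is no nonzero eigenvalue, the flow is mixing of all orders.
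\end{enonce}

\subsection{}\label{generic}
Case $(i)$ is the general one. Functions are considered on a compact neighborhood of $\s_\w$.

\begin{enonce}{Corollary}
Let $\w$ be admissible. The flow of $\hat H_\phi$ on $\s_\w$ is mixing of all orders unless $1/\phi$ lies in a certain countable union of closed hyperplanes of $C^1$. The time changes that are mixing of all orders are residual in $C^r$ for every $1\leq r\leq\infty$, and they include real analytic functions arbitrarily close to one.
\end{enonce}

\subsection{}\label{open}
Finally we allow arbitrary perturbations of the Hamiltonian.

\begin{enonce}{Corollary}
Let $\w$ be admissible and let $\phi>0$ be smooth, for instance $\phi=1$. There is a $C^2$ neighborhood $\mathcal U$ of $\hat H_\phi$ such that $\s_\w$ has a continuation $\s_\w(H)\subset\{H=0\}$ for every $H\in\mathcal U$. For $2\leq r\leq\infty$ and $H$ in a residual subset of $\mathcal U\cap C^r$, the flow on $\s_\w(H)$ is mixing of all orders.

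If $\phi$ has a nonzero corner sum, $\mathcal U$ can be chosen so that $(i)$ or $(ii)$ of Theorem \ref{mixing} applies to every $H\in\mathcal U$.
\end{enonce}

\section{Proofs.}

Constants $C,c_1,c_2$ are positive and do not depend on $N$. A quantity is {\sl negligible} if it is $O(N^{-a})$ for every $a$. We write $\av gQ$ for the mean of $g$ over $Q$.

\subsection{\sl Proof of Theorem \ref{rigid}.}
If $f-\int f=\xi\circ T-\xi$, the corner sums telescope. They vanish because $\nabla_i\nabla_j\xi(T^pw)\to0$ as $|p|\to\infty$, by uniform continuity.

For the converse, note first that the increment of a regular function along an arc in one variable is the sum of its jumps on that arc. Indeed this is true for $f_M$, and the jumps of $f-f_M$ along a circle have total size $O(Me^{-\kappa M})$.

Assume that all corner sums vanish. For $z\in\Sigma_2\times\dots\times\Sigma_d$ put
$$j_k(z)=\nabla_1f(k\w_1,z),\qquad\Theta(z)=\sum_{k\in\Z}j_k(T^kz).$$
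The function $\Theta$ is regular: replacing $f$ by $f_M$ turns it into a function of depth $2M$, with error $O(Me^{-\kappa M})$. Its jumps are corner sums, so it is constant. Its mean is $\int\sum_kj_k(z)\,dz$, which is zero because the jumps of $f$ around a circle add up to zero. Hence $\Theta=0$, and therefore
$$\Big|\sum_{k\geq a}j_k(T^kz)\Big|\leq Ce^{-\kappa|a|}\qquad\text{for all }a\in\Z.$$
It follows that
$$|\nabla_1S_nf(a\w_1,z)|=\Big|\sum_{k=a}^{a+n-1}j_k(T^{k-a}z)\Big|\leq C\big(e^{-\kappa|a|}+e^{-\kappa|a+n|}\big).$$
Summing over $a$, we see that the oscillation of $S_nf$ in the first variable is bounded independently of $n$. The same holds in each variable, so $S_nf-n\int f$ is uniformly bounded. As $T$ is minimal, the Gottschalk-Hedlund theorem \cite{KH} provides $\xi$. \carre

\subsection{\sl Proof of Proposition \ref{full}.}
Let $\a$ be of logarithmic type. For $Y\leq q<2Y$ the points $q\a$ lie at distance at least $Y^{-1}(\log 2Y)^{-a}/C$ from each other and from $0$. Summing over dyadic blocks gives
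\begin{equation}\label{logsum}
\sum_{1\leq q\leq Y}\frac1{q\|q\a\|}\leq C(\log Y)^{a+2}.
\end{equation}

\noindent{\sl Condition} (A1). Let $Y=2^{N+2}$. By the Erd\H os-Tur\'an-Koksma inequality \cite[Ch.~2]{KN}, the error in (A1) is at most
$$C+C\sum_{k\in\Z^d,\ 0<|k|_\infty\leq Y}\frac{\min(Y,\|k\cdot\w\|^{-1})}{\prod_i\max(1,|k_i|)}.$$
The terms with $k_2=\dots=k_d=0$ are controlled by (\ref{logsum}). In each other term the numerator has mean $O(N)$ with respect to $(\w_2,\dots,\w_d)$. So the sum of these terms has mean $O(N^{d+1})$. By the Markov inequality and the Borel-Cantelli lemma, it is almost surely at most $N^{d+3}$ for large $N$.

\vspace{0.15cm}

\noindent{\sl Condition} (A2). By Fubini's theorem it suffices to treat a pair $(\a,\beta)$ with $\a$ fixed of logarithmic type and $\beta$ random. For large $N$, (\ref{bad}) has no solution with $p=0\neq m$. For $|m|\leq4M$ let
$$P_{j,m}=\{p:\ 0<|p|\leq2^{N+2},\ \|(p+m)\a\|\leq2\delta_j\}.$$
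Let $q\leq2^{(N+2)/5}$. Apply the Erd\H os-Tur\'an inequality to the rotation by $q\a$, and use (\ref{logsum}). The number of multiples of $q$ in $P_{j,m}$ is then at most
$$C\,2^N\delta_j/q+qN^C\leq C\gamma/(q\eta_j),$$
since $2^N\delta_j=\gamma/\eta_j=2^{N/2+o(N)}$. In particular $|P_{j,m}|\leq C\gamma/\eta_j$.

Let $\tau$ be the divisor function. The inequality of van der Corput and Landreau \cite{La} states that $\tau(p)\leq C\sum\tau(q)^C$, where $q$ runs over the divisors of $p$ with $q\leq|p|^{1/5}$. Since $\sum_{q\leq Y}\tau(q)^C/q$ is bounded by a power of $\log Y$, we obtain
\begin{equation}\label{divisor}
\sum_{p\in P_{j,m}}\tau(p)\leq N^C\gamma/\eta_j.
\end{equation}

For nonzero integers $p,p'$ with greatest common divisor $(p,p')$,
\begin{equation}\label{overlap}
\big|\{\beta:\|p\beta\|\leq\eta,\ \|p'\beta\|\leq\eta'\}\big|\leq8\eta\eta'+2\eta\,(p,p')/|p|.
\end{equation}
Indeed, we are intersecting arcs of length $2\eta/|p|$ with arcs of length $2\eta'/|p'|$. The differences of their centers are the multiples of $(p,p')/|pp'|$, each taken $(p,p')$ times. So at most $(p,p')+2\eta|p'|+2\eta'|p|$ pairs of arcs meet, each along at most the shorter arc.

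We also have $\sum_{0<|p|\leq2^{N+2}}(p,p')/|p|\leq CN\tau(p')$. Let $j<j'$, and sum (\ref{overlap}) over $m,m'$, $p\in P_{j,m}$ and $p'\in P_{j',m'}$. By (\ref{divisor}), the probability that neither $j$ nor $j'$ is good is at most
$$CM^2\big(\gamma^2+N^C\gamma\,\eta_j/\eta_{j'}\big)\leq CM^2\gamma^2,$$
because $\eta_j/\eta_{j'}\leq2^{-2b}$ is negligible. If fewer than $K/2$ indices are good, there are at least $K^2/10$ such pairs $j<j'$. By the Markov inequality this has probability $O(M^2\gamma^2)=O(N^{-11/10})$, and the Borel-Cantelli lemma concludes. \carre

\subsection{\sl The characteristic function of the Birkhoff sums.}\label{key}
From now on $\w$ is admissible and $f$ is regular. By (A1), a function $g$ of depth $M'$ satisfies $|S_ng-n\int g|\leq(2M'+1)^dE\|g\|_\infty$ for $0\leq n\leq2^{N+1}$. Apply this to the differences $f_{M'+1}-f_{M'}$ and sum. With $M$ as in (\ref{param}), we get for these $n$
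\begin{equation}\label{deviation}
\Big|S_nf-n\int f\Big|\leq CE,\qquad S_nf=S_nf_M+\text{constant}+\text{negligible},
\end{equation}
uniformly on $\Sigma$. Let $\mathcal Q_N$ be the partition of $\T^d$ into dyadic cubes of side $2^{-\lfloor N/4\rfloor}$.

\begin{enonce}{Proposition}
Fix a corner sum $c$ of $f$, an integer $k\geq1$, and $\Lambda>0$, $0<\eps<1$. Let $0=n_0\leq n_1\leq\dots\leq n_k<2^{N+1}$ and $0\leq h<k$ satisfy $n_{h+1}-n_h\geq2^N/(2k)$. Let $\lambda\in\R^k$ satisfy
$$\sum_l|\lambda_l|\leq\Lambda,\qquad|e^{i\lambda_*c}-1|\geq\eps,\quad\text{where }\lambda_*=\lambda_{h+1}+\dots+\lambda_k.$$
Then $\av{\exp(i\sum_l\lambda_lS_{n_l}f)}Q$ is negligible, uniformly in the $n_l$, in $\lambda$ and in $Q\in\mathcal Q_N$.
\end{enonce}

\noindent{\sl Proof.} Renumber the coordinates so that $c$ involves the first two, keeping their order. Write $(\a,\beta)=(\w_1,\w_2)$ and $w=(x,y,z)$, where $z$ is absent if $d=2$. Then $c=D(m_0\a,0,z_0)$ for some $m_0$ and $z_0$. Fix a box $Z$ around $z_0$ on which $|D(m_0\a,0,\cdot)-c|\leq\eps/(4\Lambda)$.

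Fix $z$, with no coordinate on a cut, and put
$$F(x,y)=\sum_l\lambda_lS_{n_l}f_M(x,y,z)=\sum_{q=0}^{n_k-1}\lambda(q)f_M(T^q(x,y,z)),$$
where $\lambda(q)$ is the sum of the $\lambda_l$ with $n_l>q$. By (\ref{deviation}), it is enough to show that the mean of $e^{iF}$ over a dyadic square $Q'$ of side $2^{-\lfloor N/4\rfloor}$ is negligible, uniformly in $z$.

\vspace{0.15cm}

\noindent{\sl Step 1. The corners of $F$.} The function $F$ is a step function on a grid. Its mixed difference over the four vertices of a rectangle is the sum of the {\sl weights} $\nabla_1\nabla_2F$ at the grid points inside. The weight at $((m+p)\a,p\beta)$ is
\begin{equation}\label{weight}
\sum_{q=0}^{n_k-1}\lambda(q)\,\nabla_1\nabla_2f_M\big((m+p+q)\a,(p+q)\beta,T^qz\big).
\end{equation}
Only terms with $|p+q|\leq M$ and $|m+p+q|\leq M$ contribute. So the weight vanishes unless $|m|\leq2M$ and $-n_k-M<p\leq M$. We call the points with such indices {\sl corners}. If $j$ is good, then by (\ref{bad})
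\begin{equation}\label{separated}
\text{no two corners are within $2\delta_j$ in $x$ and within $\eta_j$ in $y$.}
\end{equation}

Call a corner {\sl marked} if
$$m=m_0,\qquad n_h+M\leq-p<n_{h+1}-M,\qquad T^{-p}z\in Z.$$
For a marked corner, (\ref{weight}) is $\lambda_*$ times the corner sum of $f_M$ at $(m_0\a,0,T^{-p}z)$. That sum differs from the corner sum of $f$ by $O(Me^{-\kappa M})$. Hence, for large $N$, the weight $c'$ of a marked corner satisfies $|c'-\lambda_*c|\leq\eps/2$. So $|e^{ic'}-1|\geq\eps/2$, and
\begin{equation}\label{gain}
|1+e^{ic'}|\leq2(1-\eps'),\qquad\eps'=\eps^2/32.
\end{equation}

\noindent{\sl Step 2. Successive averages in $y$.} Let $u_j(x,y)$ be the mean of $e^{iF(x,\cdot)}$ over the dyadic interval of length $\eta_j$ that contains $y$, and let $V_j=\av{|u_j|^2}{Q'}$. Then $1\geq V_0\geq\dots\geq V_K\geq|\av{e^{iF}}{Q'}|^2$. We claim that
\begin{equation}\label{contraction}
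V_j\leq(1-c_1\gamma)V_{j-1}+CM2^{-b}\qquad\text{if $j$ is good.}
\end{equation}
By (A2) this gives $V_K\leq\exp(-c_1\gamma K/2)+CKM2^{-b}$, which is negligible since $\gamma K\sim N^{3/10}$. It remains to prove (\ref{contraction}).

Cut $Q'$ into dyadic rectangles $J\times I$ with $|I|=\eta_j$ and $|J|=2^{b-N}/\eta_j$, and fix one of them. It has area $2^{b-N}$, and $E=o(2^b)$. Therefore (A1) shows that, for large $N$,

\vspace{0.1cm}
\noindent{\sl i)} the closure of $J\times I$ contains at most $CM2^b$ corners;

\noindent{\sl ii)} the product of the middle thirds of $J$ and $I$ contains at least $c_22^b$ marked corners.
\vspace{0.1cm}

\noindent For {\sl ii)}, note that $p$ ranges over at least $2^N/(3k)$ consecutive integers. The conditions on the position of the corner and on $T^{-p}z$ say that $p\w$ lies in a product of arcs of volume $2^{b-N}|Z|/9$.

The interval $I$ consists of $2^{2b}$ dyadic intervals $I'$ of length $\eta_{j-1}$. Call $I'$ {\sl clean} if the closure of $J\times I'$ contains no corner. Let $v=u_{j-1}$ when $y$ lies in a clean interval, and $v=0$ otherwise. Put $\bar v(x)=\av{v(x,\cdot)}I$. By {\sl i)},
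\begin{equation}\label{clean}
|u_j|^2\leq|\bar v(x)|^2+CM2^{-b}\qquad\text{on }J\times I.
\end{equation}
If $I'$ is clean, $F$ is on $J\times I'$ a function of $x$ plus a function of $y$. Hence $|v(x,y)|$ does not depend on $x\in J$, and neither does
$$\sigma=\av{|v(x,\cdot)|^2}I\leq\av{|u_{j-1}|^2}{J\times I}.$$
For all $x\in J$ we have $|\bar v(x)|^2\leq\sigma$.

\vspace{0.15cm}

\noindent{\sl Step 3. The loss at a marked corner.} Let $(x_0,y_0)$ be one of the corners in {\sl ii)}, with weight $c'$, and let $0<t<\delta_j$. By (\ref{separated}) it is the only corner in $[x_0-t,x_0+t]\times I$. So for $y\in I$
$$F(x_0+t,y)-F(x_0-t,y)=\text{constant}+c'\,{\bf1}_{y>y_0}.$$
Write $\bar v(x_0-t)=a_1+a_2$, where $a_1$ is the contribution of $y<y_0$ and $a_2$ that of $y>y_0$. Each clean interval lies on one side of $y_0$, hence
$$|\bar v(x_0+t)|=|a_1+e^{ic'}a_2|.$$
Each side of $y_0$ fills at most two thirds of $I$. The Cauchy-Schwarz inequality thus gives $(|a_1|+|a_2|)^2\leq\sigma$ and $|a_1|^2+|a_2|^2\leq2\sigma/3$. By (\ref{gain}),
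\begin{align*}
|\bar v(x_0-t)|^2+|\bar v(x_0+t)|^2&\leq2(|a_1|^2+|a_2|^2)+4(1-\eps')|a_1||a_2|\\
&=2(1-\eps')(|a_1|+|a_2|)^2+2\eps'(|a_1|^2+|a_2|^2)\\
&\leq2(1-\eps'/3)\,\sigma.
\end{align*}
So the mean of $|\bar v|^2$ over $]x_0-\delta_j,x_0+\delta_j[$ is at most $(1-\eps'/3)\sigma$.

These intervals lie in $J$, and they are disjoint by (\ref{separated}). Since $\delta_j=\gamma2^{-b}|J|$, by {\sl ii)} they cover a proportion at least $2c_2\gamma$ of $J$. Hence $\av{|\bar v|^2}J\leq(1-c_1\gamma)\sigma$, with $c_1=2c_2\eps'/3$. We combine this with (\ref{clean}) and average over the rectangles $J\times I$. This proves (\ref{contraction}). \carre

\subsection{\sl Asymptotic invariance of the correlations.}\label{invariance}
Let $B_0,\dots,B_k$ be bounded measurable functions. For $t=(t_1,\dots,t_k)$ and $t_0=0$, denote by $\mathcal I(t)$ the integral on the left of (\ref{allorders}). Fix $0\leq h<k$, and let ${\bf e}\in\R^k$ have coordinates $0$ for $l\leq h$ and $1$ for $l>h$.

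\begin{enonce}{Proposition}
Let $c$ be a corner sum. Suppose that $t$ runs through a sequence along which all the $t_{l+1}-t_l$ tend to infinity and $t_{h+1}-t_h\geq t_k/k-O(1)$. Then $\mathcal I(t+c\,{\bf e})-\mathcal I(t)\to0$.
\end{enonce}

\noindent{\sl Proof. Step 1. Reduction to Birkhoff sums on a cube.} Consider the functions $g(w)\chi(s)$, where $g$ has finite depth and $\chi$ is smooth with support in $]0,\min f[$. Their translates under the flow span a dense subspace of $L^{k+1}(\mu)$. Bounded changes of the times do not affect the hypothesis. So we may assume that $B_l=g_l(w)\chi_l(s)$ is of this form. Then, for all $s\in\R$,
\begin{equation}\label{lift}
B_l(\Phi^s(w,0))=\sum_{p\in\Z}g_l(T^pw)\,\chi_l(s-S_pf(w)),
\end{equation}
and at most one term is not zero.

Let $n_l=\lfloor t_l/\int f\rfloor$, and define $N$ by $2^N\leq n_k<2^{N+1}$. Eventually $n_{h+1}-n_h\geq2^N/(2k)$. Put $R_l(w)=t_l-S_{n_l}f(w)$. By (\ref{deviation}), the vector $R=(R_1,\dots,R_k)$ satisfies $|R|\leq CE$. For $r\in\R^k$,
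$$\mathcal I(t+r)=\frac1{\int f}\int_\Sigma\Psi_w(R(w)+r)\,dw,$$
where
$$\Psi_w(r)=g_0(w)\int\chi_0(s)\prod_{l=1}^kB_l\big(\Phi^{s+r_l}(T^{n_l}w,0)\big)\,ds.$$
By (\ref{lift}), the functions $\Psi_w$ are uniformly bounded and uniformly Lipschitz.

Let $L=\lceil NE\rceil$. Discard the cubes of $\mathcal Q_N$ that meet a cut, in some coordinate, whose index is within $2L$ of one of $-n_0,\dots,-n_k$. Their total measure is $O(L2^{-N/4})$. If $Q$ is a remaining cube and $|p|\leq L$, then $T^{n_l+p}Q$ lies in one box of depth $L$. On that box $g_l$ is constant and $f$ varies by $O(e^{-\kappa L})$. For $s=O(E)$, only terms with $|p|\leq L$ matter in (\ref{lift}). Hence
$$\Psi_w(r)-\Psi_{w'}(r)=O(Le^{-\kappa L})\qquad\text{for }w,w'\in Q,\ r=O(E).$$
So on $Q$ we may replace $\Psi_w$ by a single function. Let $\nu$ be the law of $R$ on $Q$. It remains to prove that
\begin{equation}\label{shift}
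\int\big(\Psi(r+c\,{\bf e})-\Psi(r)\big)\,d\nu(r)\longrightarrow0,
\end{equation}
uniformly in $Q$ and in the $1$-Lipschitz functions $\Psi$ with $|\Psi|\leq1$.

\vspace{0.15cm}

\noindent{\sl Step 2. Proof of} (\ref{shift}). Fix a small $\eps>0$. Let $\rho$ be a probability density on $\R^k$ in the Schwartz class, with $\hat\rho$ compactly supported and $\int|r|\rho(r)\,dr\leq\eps$. Replacing $\nu$ by $\nu*\rho$ changes (\ref{shift}) by at most $2\eps$. So it suffices to bound the total variation of the difference between $\nu*\rho$ and its translate by $c\,{\bf e}$. With the convention $\hat\nu(\lambda)=\int e^{i\lambda\cdot r}d\nu$, this difference has Fourier transform
$$\hat\nu(\lambda)\,\hat\rho(\lambda)\,(e^{i\lambda_*c}-1).$$

Write $e^{ix}-1=\psi_1(x)+\psi_2(x)$, where $\psi_1$ is $e^{ix}-1$ times a smooth $2\pi$-periodic bump function of width $O(\eps)$, and $\psi_2$ vanishes wherever $|e^{ix}-1|\leq\eps$. We have $\|\psi_1\|_2=O(\eps^{3/2})$ and $\|\psi_1'\|_2=O(\eps^{1/2})$. By the Cauchy-Schwarz inequality, applied to the frequencies below and above $1/\eps$, the Fourier coefficients of $\psi_1$ have $\ell^1$ norm $O(\eps)$. So the part that comes from $\psi_1$ is the convolution of $\nu*\rho$ with a measure of total variation $O(\eps)$.

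The part that comes from $\psi_2$ is $\nu*\rho_2$, where $\rho_2$ is the fixed Schwartz function with $\hat\rho_2(\lambda)=\hat\rho(\lambda)\psi_2(\lambda_*c)$. By Proposition \ref{key}, $\hat\nu$ is negligible on the compact support of $\hat\rho_2$. So $\|\nu*\rho_2\|_\infty$ is negligible. Since $\nu$ is carried by a ball of radius $CE$ and $E=N^A$,
$$\|\nu*\rho_2\|_1\leq CE^k\|\nu*\rho_2\|_\infty+\int_{|r|>E}|\rho_2|\longrightarrow0.$$
Thus the integral in (\ref{shift}) is $O(\eps)+o(1)$, and $\eps$ is arbitrary. \carre

\subsection{\sl Proof of Theorem \ref{mixing}.}
Let $\mathcal H\subset L^2(\mu)$ be the space of functions invariant under $\Phi^c$ for all $c\in G(f)$. By Proposition \ref{invariance} with $k=1$, every weak limit of $B\circ\Phi^t$, $t\to\infty$, is invariant under $\Phi^c$ for every corner sum $c$. So it belongs to $\mathcal H$. The flow preserves $\mathcal H^\perp$, hence $B\circ\Phi^t\to0$ weakly for every $B\in\mathcal H^\perp$.

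If $G(f)=\R$, then $\mathcal H$ consists of the constants by ergodicity, and the flow is mixing. If $G(f)=c\Z$, the flow is $c$-periodic on $\mathcal H$, so $\mathcal H$ is spanned by eigenfunctions with eigenvalues in $\frac{2\pi}c\Z$. There is no eigenfunction in $\mathcal H^\perp$. This gives the first sentence of $(ii)$, and shows that the flow is mixing when it has no nonzero eigenvalue.

It remains to deduce (\ref{allorders}) when the flow is mixing and has a corner sum $c\neq0$. We argue by induction on $k$, with real functions $B_l$ and $t_0=0$. Passing to a subsequence, we may assume that the largest of the differences $t_{l+1}-t_l$ occurs at a fixed index $h$. Put
$$U=\prod_{l\leq h}B_l\circ\Phi^{t_l},\qquad W=\prod_{l>h}B_l\circ\Phi^{t_l},\qquad W_n=\frac1n\sum_{a=0}^{n-1}W\circ\Phi^{ac}.$$
For fixed $n$, Proposition \ref{invariance} gives $\int UW\,d\mu-\int UW_n\,d\mu\to0$. Apply the induction hypothesis to the functions $B_l\cdot B_l\circ\Phi^{(a-a')c}$, $l>h$. It shows that the variance of $W_n$ tends to
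$$\frac1{n^2}\sum_{0\leq a,a'<n}\bigg[\prod_{l>h}\int B_l\cdot B_l\circ\Phi^{(a-a')c}\,d\mu-\prod_{l>h}\Big(\int B_l\,d\mu\Big)^2\bigg].$$
By mixing this is arbitrarily small for large $n$. Hence $\int UW-\int U\int W\to0$, and the induction hypothesis applied to $U$ and to $W$ gives (\ref{allorders}). \carre

\subsection{\sl Proof of Corollaries \ref{generic} and \ref{open}.}
Fix $z_0$, and let $D_m(f)$ be the corner sum of $f$ at $(m\w_1,0,z_0)$ for the first two coordinates. If $G(f)\neq\R$, then
\begin{equation}\label{relation}
pD_0(f)+qD_1(f)=0\qquad\text{for some }(p,q)\in\Z^2\setminus\{0\}.
\end{equation}
Let $g_a$ be the indicator of the set where $w_1$ lies in the arc from $a\w_1^+$ to $(a+1)\w_1^-$ and $w_2$ lies in the arc from $0^+$ to $\w_2^-$. The four vertices of this rectangle give
$$D_a(g_a)=2,\qquad D_{a\pm1}(g_a)=-1,\qquad D_m(g_a)=0\ \text{ otherwise.}$$
So $(D_0,D_1)$ equals $(-1,0)$ at $g_{-1}$ and $(0,-1)$ at $g_2$. Being locally constant on $\A_\w$, each $g_a$ extends to a smooth function on the section. Transport it along the flow and multiply by a bump function in time. Adding a small multiple of the result to $1/\phi$ adds a small multiple of $g_a$ to the ceiling.

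Each relation (\ref{relation}) therefore states the vanishing of a nonzero linear form in $1/\phi$, which is continuous for the $C^1$ norm by \S\ref{model}. Its kernel meets $C^r$ in a closed nowhere dense set. Next, approximate the two perturbations above in $C^1$ by analytic functions $h_1,h_2$, so that $D_0$ and $D_1$ remain independent on their span. For $1/\phi=1+a_1h_1+a_2h_2$, (\ref{relation}) holds only on countably many lines of the $(a_1,a_2)$ plane. With Theorem \ref{mixing}, this proves Corollary \ref{generic}.

Now let $H$ be $C^2$ close to $\hat H_\phi$. Near $\A_\w$, the section $\{H=0,\ s=0\}$ is parametrized by the $(\theta_i,r_i)$, and its return map is $C^1$ close to the unperturbed one. The set $\A_\w$ is hyperbolic. By the structural stability of hyperbolic sets \cite[\S18.2 and \S19.1]{KH}, there is a unique embedding of $\A_\w$ near the inclusion that conjugates $T$ to the new return map. It depends continuously on $H$, and it is H\"older with locally uniform constants. The orbits through its image form $\s_\w(H)$.

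The flow on $\s_\w(H)$ is thus a special flow over $(\Sigma,T)$. Its ceiling $f_H$ is regular with uniform constants, and depends continuously on $H$ in the sup norm. So every corner sum of $f_H$ is continuous in $H$, which gives the last assertion of Corollary \ref{open}. Multiplying $H$ by a positive function keeps the embedding, and it can add small multiples of $g_{-1}$ and $g_2$ to $f_H$, up to an arbitrarily small relative error in $D_0$ and $D_1$ if the function is to be smooth. So each relation (\ref{relation}) defines a closed nowhere dense subset of $\mathcal U\cap C^r$. Outside these countably many sets, Theorem \ref{mixing}$(i)$ applies. \carre

\subsection{\sl Frequencies without mixing.}\label{liouville}
We justify Remark 2. Consider a vector of reduced fractions $a_i/q_i$ with pairwise coprime denominators, and let $q=q_1\cdots q_d$. The translation by this vector permutes cyclically the $q$ cells of the grid $\prod_i q_i^{-1}\Z$. Let $\w$ be close enough to it. Then the cuts of index at most $q$ lie in a very thin neighborhood of the grid. Outside a set of measure $1/q$, the points $w,\dots,T^{q-1}w$ avoid this neighborhood and visit each cell once.

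For such $w$ the sum $S_qf_q(w)$ has a fixed value $t_q$, so $|S_qf(w)-t_q|\leq Cqe^{-\kappa q}$. Moreover $q\w$ is within $1/q$ of $0$. These rational vectors are dense, so for a dense $G_\delta$ set of $\w$ this happens for infinitely many $q$. Along them $\Phi^{t_q}$ tends to the identity in measure, and no regular ceiling gives a mixing flow.

\end{document}
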